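\documentclass[final, leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\Kato}{{\mathcal K}}
\newcommand{\les}{\lesssim}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A Sharp Dispersive Criterion]{A Sharp Criterion for Schr\"odinger
Dispersive Estimates with Scaling-Critical Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\Delta+V$ in $\R^3$, where $V$ is real and lies at distance less than
$4\pi$, in the global Kato norm, from the bounded compactly supported
functions. We show that the $L^1\to L^\infty$ dispersive estimate holds on the
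continuous spectral subspace if and only if every eigenfunction or resonance
at zero energy is $O(|x|^{-3})$. Nothing is assumed at positive energies, and
the constant $4\pi$ is optimal. When the distance is zero we also prove that
$H$ has no positive eigenvalues. The main tool is a family of fundamental
solutions of the Helmholtz equation with pointwise weighted bounds.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The kernel of the free Schr\"odinger group in $\R^3$ has constant modulus,
and consequently
\begin{equation*}
\|e^{it\Delta}f\|_\infty\le(4\pi|t|)^{-3/2}\|f\|_1 .
\end{equation*}
Much of scattering and stability theory depends on having the same decay for
a perturbed operator $H=-\Delta+V$. It can fail because the potential is too
large, or because $H$ has states that do not disperse. We measure size by the
global Kato norm
\begin{equation*}
\|V\|_\Kato=\sup_{y\in\R^3}\int_{\R^3}\frac{|V(x)|}{|x-y|}\,dx,
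\end{equation*}
which is invariant under the scaling $V\mapsto r^2V(r\,\cdot)$. Let $\Kato$ be
the space of functions on which it is finite, and let $\Kato_0$ be the closure
in $\Kato$ of the bounded compactly supported functions, or equivalently of
$C_c^\infty$. Set
\begin{equation*}
d(V)=\inf\{\|V-W\|_\Kato: W\in\Kato_0\}.
\end{equation*}
If $V$ is real and $d(V)<4\pi$, then $H$ is self-adjoint with form domain
$H^1$.

For $\im\lambda\ge0$ let $R(\lambda)$ be the operator with kernel
$e^{i\lambda|x-y|}/(4\pi|x-y|)$. By a \emph{state} at energy $\lambda^2$,
$\lambda\ge0$, we mean a bounded solution of
\begin{equation} \label{eq:state}
\psi+R(\lambda)V\psi=0.
\end{equation}
Every eigenfunction with eigenvalue $\lambda^2$ is a state, and so is every
solution of~\eqref{eq:state} with $V\psi\in L^1$ (see
Section~\ref{sec:reduction}). States outside $L^2$ are called resonances.
We write $P_{pp}(H)$ for the projection onto the span of all eigenfunctions.

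Beceanu and Goldberg~\cite{BeGo12} proved the dispersive estimate for
$V\in\Kato_0$, provided that $H$ has no eigenvalue or resonance anywhere in
$[0,\infty)$. We enlarge the class of potentials, remove the hypothesis on
$(0,\infty)$, and replace the hypothesis at zero by one that is also
necessary.

\begin{theorem} \label{thm:dispersive}
Let $V\in\Kato$ be real-valued with $d(V)<4\pi$. Then $H$ has no resonances in
$(0,\infty)$, the projection $P_{pp}(H)$ has finite rank, and the following
are equivalent.
\begin{enumerate}
\item[(a)] For all $f\in L^1\cap L^2$ and $t\ne0$,
\begin{equation} \label{eq:dispersive}
\big\|e^{-itH}(I-P_{pp}(H))f\big\|_\infty\les|t|^{-\frac32}\|f\|_1 .
\end{equation}
\item[(b)] Every state at zero energy satisfies $|\psi(x)|\les(1+|x|)^{-3}$.
\end{enumerate}
\end{theorem}

On $\Kato_0$, and on a neighborhood of it, there are no embedded eigenvalues
to project away.

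\begin{theorem} \label{thm:absence}
There is an absolute constant $c_0\in(0,4\pi]$ such that $H$ has no positive
eigenvalues whenever $V\in\Kato$ is real-valued and $d(V)<c_0$.
\end{theorem}

Goldberg~\cite{Go06} raised the possibility that finiteness of $\|V\|_\Kato$
is the only size condition needed. The next result shows that it is not
enough, and that the constant in Theorem~\ref{thm:dispersive} cannot be
improved.

\begin{theorem} \label{thm:sharp}
There is a smooth potential $V\le0$, tending to zero at infinity, with
$\|V\|_\Kato=4\pi$, such that $H$ has no eigenvalues or resonances at any
energy and~\eqref{eq:dispersive} is false.
\end{theorem}

\begin{remark}
Suppose $V\in\Kato_0$ is real and its negative part satisfies
$\|V_-\|_\Kato<4\pi$. Then $H\ge0$ by~\eqref{eq:form} below, and a state at
zero energy obeys
$\|\nabla\psi\|_2^2=-\int V|\psi|^2\le\frac1{4\pi}\|V_-\|_\Kato\|\nabla\psi\|_2^2$,
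so it vanishes. Theorems~\ref{thm:dispersive} and~\ref{thm:absence} give
$\|e^{-itH}\|_{1\to\infty}\les|t|^{-3/2}$, with no projection and no spectral
hypothesis. This covers every nonnegative $V\in\Kato_0$.
\end{remark}

Estimates of the form~\eqref{eq:dispersive} go back to Journ\'e, Soffer and
Sogge~\cite{JoSoSo91}. The assumptions on $V$ were weakened
in~\cite{Ya95, GoSc04, Go06} before~\cite{BeGo12} reached the scale-invariant
class $\Kato_0$. Rodnianski and Schlag~\cite{RoSc04} had treated all
potentials with $\|V\|_\Kato<4\pi$. Theorem~\ref{thm:dispersive} allows the
sum of a potential of each kind. An extension in another direction, to
singular measures, is given in~\cite{Go12} and is not pursued here.

Positive eigenvalues are excluded for $V\in L^{3/2}$ by Ionescu and
Jerison~\cite{IoJe03}, and for wider classes by Koch and Tataru~\cite{KoTa06}.
These theorems do not cover $\Kato_0$. For real $V\in\Kato_0$, Beceanu and
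Goldberg~\cite{BeGo23} show that there are no embedded resonances and that the
embedded eigenvalues are discrete. To rule the eigenvalues out they assume in
addition that $V\in L^{3/2,\infty}$ or $V\in\dot W^{-1/4,4/3}$.
Theorem~\ref{thm:absence} shows that no such addition is needed.

States at zero energy generally slow the decay to
$|t|^{-1/2}$~\cite{ErSc04, Ya05}. The full rate was known to survive when all
of them are integrable, for $V\in L^{3/2-\eps}\cap L^{3/2+\eps}$~\cite{Go10}
or $(1+|x|)^4V\in L^{3/2,1}$~\cite{Be16}. Condition (b) is weaker, since it
admits eigenfunctions with a quadrupole tail. Its analogue in odd dimensions
$n\ge5$ is sufficient for rapidly decaying potentials~\cite{GoGr15}. For
rapidly decaying $V$, a quadrupole tail makes the low-energy wave operators
unbounded on $L^\infty$~\cite{ChMiYa26}. Thus~\eqref{eq:dispersive} holds in
cases where the wave operators fail to be bounded.

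Our main tool is a fundamental solution of the Helmholtz equation that is
bounded by $C(|y|/|x|)^m|x-y|^{-1}$, with $C$ independent of $m$ and of the
energy. For the Laplacian such a bound is due to Sawyer~\cite{Sa84}, and power
weights were used against positive eigenvalues in~\cite{IoJe03}. We construct
the kernel by averaging Faddeev's Green function~\cite{Fa66} over a complex
contour. A second kernel loses the uniformity in $m$ but has an almost optimal
constant near the diagonal, and this is what reaches $4\pi$. Once the
eigenfunctions are known to decay, a finite-rank perturbation moves them to
negative energy, and the Wiener theorem of~\cite{BeGo12} can be applied.

Section~\ref{sec:reduction} reduces the implication (b)$\Rightarrow$(a) to two
statements about the resolvent. Section~\ref{sec:kernels} constructs the
fundamental solutions, and Sections~\ref{sec:positive} and~\ref{sec:goal}
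prove the two statements together with Theorem~\ref{thm:absence}.
Section~\ref{sec:converse} contains the converse implication and the
counterexample.

\begin{remark}
Two questions are left open. We do not know whether positive eigenvalues can
occur when $c_0\le d(V)<4\pi$; Theorem~\ref{thm:dispersive} holds either way.
The potential in Theorem~\ref{thm:sharp} is built from a sequence of nearly
resonant wells, so it does not decide whether~\eqref{eq:dispersive} holds for
every nonnegative $V\in\Kato$.
\end{remark}

\section{Reduction to Resolvent Estimates} \label{sec:reduction}

We write $\la x\ra=(1+|x|^2)^{1/2}$ and $\la f,g\ra=\int fg$, without complex
conjugation. Until Section~\ref{sec:converse} we fix a decomposition into real
functions
\begin{equation*}
V=V_0+V_1,\qquad V_0\in C_c^\infty,\qquad \kappa:=\|V_1\|_\Kato/4\pi<1 .
\end{equation*}
If $W\in\Kato$, then $\int|W|\la x\ra^{-1}<\infty$. By Schur's test,
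$R(\lambda)W$ has norm at most $\|W\|_\Kato/4\pi$ on $L^\infty$, on $L^1(|W|)$
and on $L^2(|W|)$, where $L^p(|W|)=L^p(|W|\,dx)$. The last bound at
$\lambda=0$ gives
\begin{equation} \label{eq:form}
\int|W||u|^2\le\frac{\|W\|_\Kato}{4\pi}\|\nabla u\|_2^2 .
\end{equation}
Hence $H\ge-(1-\kappa)\Delta+V_0$. The form of $V_0$ is compact on $\dot H^1$,
so the spectral subspace of $H$ for $(-\infty,0]$ is finite-dimensional.

\begin{lemma} \label{lem:regular}
Let $\im\lambda\ge0$ and $u=R(\lambda)(g-V_1u)$, where
$R(\lambda)g\in L^\infty\cap L^1(|V_1|)$. If $u$ belongs to one of $L^\infty$,
$L^1(|V_1|)$ and $L^2(|V_1|)$, then it belongs to all three.
\end{lemma}

\begin{proof}
The operator $R(\lambda)V_1$ is a strict contraction on each space, and each
contains $R(\lambda)g$. Therefore $u=\sum_n(-R(\lambda)V_1)^nR(\lambda)g$.
\end{proof}

The hypothesis on $g$ holds if $g\in L^2$ has compact support, because then
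$|R(\lambda)g|\les\la x\ra^{-1}$. Taking $g=-V_0\psi$, we see that a solution
of~\eqref{eq:state} is bounded if and only if $V\psi\in L^1$.

A state in $L^2$ has $\Delta\psi\in H^{-1}$ by~\eqref{eq:form}, so it is an
eigenfunction. Conversely, let $H\psi=\lambda^2\psi$ with $\lambda\ge0$, and
put $\mu^2=\lambda^2+i\eps$, $\im\mu>0$. Then
$\psi+R(\mu)V\psi=-i\eps R(\mu)\psi$, which tends to zero in $L^2$ as
$\eps\to0$. Since $\psi\in L^2(|V|)$, we have $\int|V\psi|\la x\ra^{-1}<\infty$,
and dominated convergence yields~\eqref{eq:state}. By
Lemma~\ref{lem:regular}, $\psi$ is a state.

The first of our two statements concerns positive energies.

\begin{theorem} \label{thm:positive}
Let $V\in\Kato$ be real with $d(V)<4\pi$. Every state at positive energy
belongs to $L^1$, and is therefore an eigenfunction. Together these states
span a finite-dimensional space.
\end{theorem}

This gives the unconditional assertions of Theorem~\ref{thm:dispersive}. Now
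assume (b). Let $\psi_1,\dots,\psi_n$ be real orthonormal eigenfunctions, with
eigenvalues $E_j\ge0$, that span all the states. Each $\psi_j$ is bounded, and
either $\psi_j\in L^1$, or $E_j=0$ and $|\psi_j|\les\la x\ra^{-3}$. In both
cases $\psi_j\in L^{6/5}\cap L^\infty\subset\Kato_0$. Define
\begin{equation*}
Uu=Vu-\sum_j(E_j+1)\la u,\psi_j\ra\psi_j,\qquad \widetilde H=-\Delta+U .
\end{equation*}
Then $\widetilde H\psi_j=-\psi_j$, and $\widetilde H=H$ on the orthogonal
complement of the $\psi_j$. Hence
\begin{equation*}
e^{-itH}(I-P_{pp}(H))=e^{-it\widetilde H}\chi_{[0,\infty)}(\widetilde H).
\end{equation*}
We work in the space $X=L^1+\operatorname{span}\{\psi_j\}$, normed as the
direct sum of $L^1$ and a finite-dimensional complement. The free resolvent
has the representation
\begin{equation*}
R(\lambda)=\int_0^\infty e^{i\lambda\rho}S(\rho)\,d\rho,\qquad
S(\rho)f(x)=\frac1{4\pi\rho}\int_{|x-y|=\rho}f(y)\,d\sigma(y),
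\end{equation*}
and we set $S(\rho)=0$ for $\rho\le0$. The second statement is the following.

\begin{theorem} \label{thm:goal}
Assume {\rm(b)}. For $a,b\in X$,
\begin{equation} \label{eq:bilinear}
\int_0^\infty\rho\,|\la S(\rho)a,b\ra|\,d\rho\les\|a\|_X\|b\|_X .
\end{equation}
In some strip $0\le\im\lambda\le\eps_0$ the operator $I+UR(\lambda)$ is
invertible on $X$, and its inverse is bounded and strongly continuous in
$\lambda$. For real $\lambda$,
\begin{equation} \label{eq:inverse}
(I+UR(\lambda))^{-1}a=a+\int_\R e^{i\lambda\rho}M(\rho)a\,d\rho,\qquad
\int_\R\|M(\rho)a\|_X\,d\rho\les\|a\|_X .
\end{equation}
\end{theorem}

We deduce (a) by the method of~\cite{BeGo12}. Let $f,g\in C_c^\infty$, and let
$\im\lambda>0$ be small. Put $u=(\widetilde H-\lambda^2)^{-1}f$ and
$\vp_f=f-Uu$, so that $u=R(\lambda)\vp_f$. The kernel of $R(\lambda)$ decays
exponentially, so each $\psi_j$ satisfies the hypothesis on $g$ in
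Lemma~\ref{lem:regular}. That lemma gives $V_1u\in L^1$. Hence $\vp_f\in X$
and $\vp_f=(I+UR(\lambda))^{-1}f$.

The function
$G(\lambda)=\la(\widetilde H-\lambda^2)^{-1}f,g\ra=\la\vp_f,R(\lambda)g\ra$
has derivative
\begin{equation*}
G'(\lambda)=2\lambda\la R(\lambda)\vp_f,R(\lambda)\vp_g\ra
=i\int_0^\infty\rho\,e^{i\lambda\rho}\la S(\rho)\vp_f,\vp_g\ra\,d\rho ,
\end{equation*}
because $2\lambda R(\lambda)^2=\partial_\lambda R(\lambda)$. By
Theorem~\ref{thm:goal}, both $G$ and $G'$ extend continuously and boundedly to
the real axis. There $G'(\lambda)=\int e^{i\lambda\rho}\,d\nu(\rho)$ for a
measure $\nu$ of total variation $\les\|f\|_1\|g\|_1$. With $w=\eps+it$ and
$\eps>0$, Stone's formula and an integration by parts give
\begin{equation*}
\la e^{-w\widetilde H}\chi_{[0,\infty)}(\widetilde H)f,g\ra
=\frac1{\pi i}\int_\R e^{-w\lambda^2}\lambda G(\lambda)\,d\lambda
=\frac1{2\pi iw}\int_\R e^{-w\lambda^2}G'(\lambda)\,d\lambda .
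\end{equation*}
Since $|\int e^{-w\lambda^2+i\lambda\rho}\,d\lambda|\le(\pi/|t|)^{1/2}$, the
last expression is $O(|t|^{-3/2}\|f\|_1\|g\|_1)$. Letting $\eps\to0$
proves~\eqref{eq:dispersive}.

\section{Weighted Fundamental Solutions} \label{sec:kernels}

Fix $\lambda>0$. Call a kernel $K(x,y)$ \emph{admissible} if, for each
$x\ne0$, there is a finite measure $\mu_x$ on $S^2$ such that
\begin{equation*}
K(x,y)=\frac{e^{i\lambda|x-y|}}{4\pi|x-y|}
-\int_{S^2}e^{-i\lambda\theta\cdot y}\,d\mu_x(\theta).
\end{equation*}
If $F\in L^1$ and $\hat F$ vanishes on the sphere of radius $\lambda$, then
$R(\lambda)F$ can be computed with any admissible kernel. The statements below
are invariant under $K\mapsto\lambda K(\lambda x,\lambda y)$, so in the proofs
we take $\lambda=1$.

\begin{theorem} \label{thm:kernel}
There is an absolute constant $C_*$ such that, for every $\lambda>0$ and every
integer $m\ge1$, some admissible kernel satisfies
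\begin{equation*}
|K(x,y)|\le\frac{C_*}{|x-y|}\Big(\frac{|y|}{|x|}\Big)^m .
\end{equation*}
\end{theorem}

Fix a unit vector $e$, and write $z=se+z'$ with $z'\perp e$. For
$\sigma\in\mathbb C$ define
\begin{equation*}
\Gamma_\sigma(z)=\frac{e^{i|z|}}{4\pi|z|}
-\frac i{4\pi}\int_\sigma^1e^{i\zeta s}J_0\big(|z'|\sqrt{1-\zeta^2}\big)\,d\zeta .
\end{equation*}
This is an entire function of $\sigma$ of exponential type. For
$-1\le\sigma\le1$ the second term equals
$\frac i{8\pi^2}\int_{\theta\cdot e>\sigma}e^{i\theta\cdot z}\,d\theta$, so
$\Gamma_\sigma(x-y)$ is admissible. On the positive imaginary axis
$\Gamma_\sigma$ is Faddeev's Green function. From
$\int_{S^2}e^{i\theta\cdot z}\,d\theta=4\pi\sin|z|/|z|$ we get
\begin{equation} \label{eq:reflect}
\Gamma_\sigma(z)+\Gamma_{-\sigma}(-z)=\frac{\cos|z|}{2\pi|z|}.
\end{equation}

\begin{lemma} \label{lem:faddeev}
Put $\Lambda_\sigma(z)=\exp\big(-s\im\sigma+|z'|\,|\im\sqrt{1-\sigma^2}|\big)$.
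With absolute constants, $|z||\Gamma_\sigma(z)|\les\Lambda_\sigma(z)$ if
$\im\sigma\ge0$, and $|z||\Gamma_\sigma(z)|\les\Lambda_\sigma(z)+1$ if
$\im\sigma<0$.
\end{lemma}

\begin{proof}
By continuity we may assume that $s\ne0$ and $z'\ne0$.

Let $-1\le\sigma\le1$, let $\gamma$ be the angle between $z$ and $e$, and put
$\hat z=z/|z|$. The circle $\theta\cdot\hat z=t$ meets the cap
$\theta\cdot e>\sigma$ in an arc of angle $\ell(t)\in[0,2\pi]$. This angle is
a monotone function of $(\sigma-t\cos\gamma)/\sqrt{1-t^2}$, whose derivative
changes sign at most once. Thus $\ell$ has variation at most $4\pi$, and
\begin{equation} \label{eq:cap}
\Big|\int_{\theta\cdot e>\sigma}e^{i\theta\cdot z}\,d\theta\Big|
=\Big|\int_{-1}^1\ell(t)e^{i|z|t}\,dt\Big|\le\frac{8\pi}{|z|}.
\end{equation}

For $\sigma>1$ we must estimate
$\int_1^\sigma e^{i\zeta s}I_0(|z'|\sqrt{\zeta^2-1})\,d\zeta$. It is
$O(\Lambda_\sigma/|s|)$ because $I_0$ is increasing and $I_0(t)\le e^t$. It is
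$O(\Lambda_\sigma/|z'|)$ because $\sqrt{\zeta^2-1}$ has derivative at least
one. The range $\sigma<-1$ follows from~\eqref{eq:reflect}.

Next let $\sigma=i\tau$ with $\tau\in\R$. For $s>0$, Sommerfeld's
identity~\cite[\S13.47]{Wa44} reads
\begin{equation*}
\frac{e^{i|z|}}{|z|}=i\int_{i\infty}^1e^{i\zeta s}
J_0\big(|z'|\sqrt{1-\zeta^2}\big)\,d\zeta ,
\end{equation*}
and therefore
\begin{equation} \label{eq:imaginary}
\Gamma_{i\tau}(z)=\frac1{4\pi}\int_\tau^\infty e^{-vs}
J_0\big(|z'|\sqrt{1+v^2}\big)\,dv .
\end{equation}
We claim that the integral of $J_0(\sqrt{b^2+v^2})$ over any interval of $v$
is bounded, uniformly in $b>0$. The part $|v|\le v_0:=\max(1,\sqrt b)$
contributes $O(1)$, as $|J_0(w)|\les\la w\ra^{-1/2}$. For $v\ge v_0$ put
$w=\sqrt{b^2+v^2}$ and use
$J_0(w)=(2/\pi w)^{1/2}\cos(w-\frac\pi4)+O(w^{-3/2})$. The remainder is
integrable. In the variable $w$ the main term has amplitude a constant times
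$w^{1/2}/v$, which is decreasing and at most $2^{1/4}$. This proves the claim.

The claim, with $b=|z'|$, and the second mean value theorem
bound~\eqref{eq:imaginary} by $Ce^{-\tau s}/|z'|$. The inequality $|J_0|\le1$
bounds it by $e^{-\tau s}/s$. So $|z||\Gamma_{i\tau}(z)|\les e^{-\tau s}$ for
$s>0$ and all real $\tau$. If $s<0$ and $\tau\ge0$, the same estimate follows
from~\eqref{eq:reflect}, since $e^{-\tau s}\ge1$.

In each of the two upper quadrants choose the branch of $\sqrt{1-\sigma^2}$
with positive imaginary part. The function
$|z|\Gamma_\sigma(z)\exp(-i\sigma s+i|z'|\sqrt{1-\sigma^2})$ is holomorphic
and of exponential type there, and its modulus is
$|z||\Gamma_\sigma|/\Lambda_\sigma$. We have bounded it on the boundary, so
the Phragm\'en--Lindel\"of principle bounds it inside. For $\im\sigma<0$
use~\eqref{eq:reflect} and $\Lambda_{-\sigma}(-z)=\Lambda_\sigma(z)$.
\end{proof}

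\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $r=|x|$ and $e=x/r$, and define
\begin{equation*}
K(x,y)=\frac1{2\pi I_m(r)}\int_{-\pi}^\pi
e^{r\cos\omega+im\omega}\,\Gamma_{\sin\omega}(x-y)\,d\omega .
\end{equation*}
The weight $e^{r\cos\omega+im\omega}$ has integral $2\pi I_m(r)$, so $K$ is
admissible. The integrand is entire and periodic, and we move the contour to
$\omega=\eta+i\beta$ with $\beta>0$. On the new contour
\begin{equation*}
\im\sin\omega=\cos\eta\sinh\beta,\quad |\im\cos\omega|=|\sin\eta|\sinh\beta,
\quad |e^{r\cos\omega+im\omega}|=e^{r\cosh\beta\cos\eta}q^m,
\end{equation*}
where $q=e^{-\beta}$. Since $s=r-y\cdot e$, the modulus of the weight times
$\Lambda_{\sin\omega}(x-y)$ equals
\begin{equation*}
q^m\exp\big((rq+y\cdot e\sinh\beta)\cos\eta+|y'|\sinh\beta\,|\sin\eta|\big).
\end{equation*}
The vector $(rq+y\cdot e\sinh\beta,\,|y'|\sinh\beta)$ has length at most
$Q=rq+|y|\sinh\beta$. The integral in $\eta$ is therefore at most
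$4\pi q^mI_0(Q)$. The extra term in Lemma~\ref{lem:faddeev} appears only where
$\cos\eta<0$, and contributes at most $2\pi q^m$. Choosing $\sinh\beta=m/|y|$,
we obtain
\begin{equation*}
|x-y||K(x,y)|\les\frac{q^mI_0(m+rq)}{I_m(r)},\qquad |y|=\frac{2mq}{1-q^2}.
\end{equation*}

Define $q_0\in(0,1)$ by $r=2mq_0/(1-q_0^2)$, so that $m+rq_0=\sqrt{m^2+r^2}$.
The uniform asymptotics of the modified Bessel
functions~\cite[Ch.~10, \S7]{Ol74} show that $I_m(r)$ is comparable to
$q_0^me^{m+rq_0}(m+rq_0)^{-1/2}$, uniformly in $m\ge1$ and $r>0$. Also
$I_0(t)\les t^{-1/2}e^t$. Hence
\begin{equation} \label{eq:upper}
|x-y||K(x,y)|\les\Big(\frac q{q_0}\Big)^me^{r(q-q_0)}
\Big(\frac{m+rq_0}{m+rq}\Big)^{1/2}.
\end{equation}
On the other hand, the inequality $\log t\ge1-1/t$ gives
\begin{equation} \label{eq:lower}
\Big(\frac{|y|}r\Big)^m=\Big(\frac q{q_0}\Big)^m\Big(\frac{1-q_0^2}{1-q^2}\Big)^m
\ge\Big(\frac q{q_0}\Big)^m\exp\Big(r(q-q_0)+\frac{r(q-q_0)^2}{2q_0}\Big).
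\end{equation}
If $q\ge q_0/2$, the last factor in~\eqref{eq:upper} is at most $\sqrt2$.
Otherwise it is at most $(1+rq_0)^{1/2}\les e^{rq_0/8}$, which the quadratic
term in~\eqref{eq:lower} absorbs.
\end{proof}

To use this kernel one must know beforehand that certain moments are finite,
and its constant is too large to reach $4\pi$. The next kernel has neither
drawback.

\begin{theorem} \label{thm:kernel2}
Given an integer $m\ge1$ and $\eps>0$, there are $C<\infty$ and
$\eta\in(0,\frac12)$ such that for every $\lambda>0$ some admissible kernel,
continuous where $x\ne0$ and $x\ne y$, satisfies
\begin{align}
|K(x,y)|&\le\frac C{|x-y|}\Big(\frac{\min(|y|,L)}{\min(|x|,L)}\Big)^m
&&\text{for all }L\ge\lambda^{-1}, \label{eq:far}\\
|K(x,y)|+|K(y,x)|&\le\frac{2+\eps}{4\pi|x-y|}
&&\text{if }|x-y|\le\eta\max(|x|,|y|). \label{eq:near}
\end{align}
\end{theorem}

\begin{proof}
We prove~\eqref{eq:near} with $5\eps$ in place of $\eps$. Fix $N\ge4/\eps$.
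For $1\le j\le N$ let $\chi_j$ be a smooth nondecreasing function on $[-1,1]$
that equals $0$ on $[-1,1-\delta_j]$ and $1$ near $1$, with $\delta_j\le1$ to
be chosen. Put
\begin{equation*}
B_j(z)=\frac{i|z|}{2\pi}\int_{S^2}\chi_j(\theta\cdot e)e^{i\theta\cdot z}\,d\theta,
\qquad
\Gamma(z;e)=\frac1{4\pi|z|}\Big(e^{i|z|}-\frac1N\sum_jB_j(z)\Big).
\end{equation*}
Clearly $|B_j(z)|\le\delta_j|z|$, and~\eqref{eq:cap} gives $|B_j|\le4$. By
stationary phase there is $r_j$ such that
\begin{equation*}
\big|B_j(z)-\chi_j(\hat z\cdot e)e^{i|z|}+\chi_j(-\hat z\cdot e)e^{-i|z|}\big|
\le\eps\qquad\text{for }|z|\ge r_j .
\end{equation*}
Starting from $r_0=1$, choose these parameters in turn so that
$\delta_jr_{j-1}\le\eps$ and $r_j>r_{j-1}$. For a given $z$, every index but
at most one has either $r_j\le|z|$ or $|B_j(z)|\le\eps$. With
$a_r=N^{-1}\sum_{r_j\le r}\chi_j\in[0,1]$, it follows that
\begin{equation*}
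4\pi|z||\Gamma(z;e)|\le1-a_{|z|}(\hat z\cdot e)+a_{|z|}(-\hat z\cdot e)+2\eps .
\end{equation*}
Add this inequality for $(z,e)=(x-y,\hat x)$ and for $(y-x,\hat y)$. The
functions $a_r$ are Lipschitz uniformly in $r$, so in the region
of~\eqref{eq:near}
\begin{equation} \label{eq:symmetric}
4\pi|x-y|\big(|\Gamma(x-y;\hat x)|+|\Gamma(y-x;\hat y)|\big)\le2+4\eps+O(\eta).
\end{equation}

All the $\chi_j$ are constant near $\pm1$. For $\hat z$ close to $e$, the
stationary phase expansion of $B_j$ therefore consists of $e^{i|z|}$ alone,
and $\Gamma(z;e)$ decreases rapidly. So there is $c\in(0,\frac14)$ such that
$h(y)=\Gamma(x-y;\hat x)$ satisfies
\begin{equation} \label{eq:flat}
|h(y)|\les|x|^{-1}\la x\ra^{-m}\qquad\text{for }|y|\le c|x| .
\end{equation}
In this ball $h$ solves the Helmholtz equation and has an expansion
$\sum c_{lk}j_l(|y|)Y_{lk}(\hat y)$ in spherical Bessel functions and spherical
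harmonics. Let $p(y)$ be the sum of the terms with $l<m$, and define
$K(x,y)=h(y)-p(y)$. Each term of $p$ is a superposition of plane waves, so $K$
is admissible.

Let $r=\min(1,c|x|)$, and note that $r\la x\ra$ is comparable to $|x|$.
Evaluating the coefficients on the sphere $|y|=r$ gives
$|c_{lk}|\les r^{-l}|x|^{-1}\la x\ra^{-m}$ for $l<m$. Since $h-p$ vanishes to
order $m$ at the origin, interior estimates yield
$|K(x,y)|\les(|y|/|x|)^m|x|^{-1}$ for $|y|\le r$. This implies~\eqref{eq:far}
in that ball.

For $|y|\ge r$, the bound $|j_l(t)|\les\min(t,1)^{l+1}/t$ gives
\begin{equation*}
|p(y)|\les\Big(\frac{\min(|y|,1)}{|x|}\Big)^m\frac r{|x||y|},
\qquad\text{and}\qquad \frac r{|x||y|}\le\frac2{|x-y|}.
\end{equation*}
So $p$ obeys the bound~\eqref{eq:far} there. So does $h$: if
$r\le|y|\le c|x|$, then $r=1$ and~\eqref{eq:flat} applies, while for
$|y|\ge c|x|$ the bound $|h|\les|x-y|^{-1}$ suffices. Finally, in the region
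of~\eqref{eq:near} we have $|p(y)|\les|x|^{-1}\les\eta|x-y|^{-1}$. Together
with~\eqref{eq:symmetric}, this proves~\eqref{eq:near} once $\eta$ is small.
\end{proof}

\section{Proof of Theorems~\ref{thm:absence} and~\ref{thm:positive}}
\label{sec:positive}

Let $\psi$ be a state at energy $\lambda^2>0$, and put $F=V\psi\in L^1$. We
begin with Agmon's observation~\cite{Ag75}. The number
$\la R(\lambda)F,\bar F\ra=-\int V|\psi|^2$ is real, while its imaginary part
is a positive multiple of $\int_{S^2}|\hat F(\lambda\theta)|^2\,d\theta$. Thus
$\hat F$ vanishes on the sphere of radius $\lambda$, and
\begin{equation} \label{eq:represent}
\psi(x)=-\int K(x,y)F(y)\,dy\qquad\text{for every admissible }K.
\end{equation}

\begin{lemma} \label{lem:decay}
For each $m\ge1$,
$\int|V||\psi|^2|x|^{2m}\le C_m\int|V||\psi|^2$, where $C_m$ does not depend
on $\lambda$ or $\psi$.
\end{lemma}

\begin{proof}
Choose $\eps$ with $(1+\eps)^2\kappa<1$, and take $K$ from
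Theorem~\ref{thm:kernel2}. Let $v(x)=\min(|x|,L)^m$ with $L\ge\lambda^{-1}$.
Call a pair $(x,y)$ \emph{near} if $|x-y|\le\eta\max(|x|,|y|)$. After reducing
$\eta$ independently of $L$, we have $v(x)\le(1+\eps)v(y)$ for near pairs.

Let $\Omega=\{|x|>r\}$ be disjoint from the support of $V_0$. Put $f=v|\psi|$,
and write $\|f\|_\Omega^2=\int_\Omega|V|f^2$. This is finite because $v$ is
bounded. By~\eqref{eq:represent},
\begin{equation*}
\|f\|_\Omega^2\le\int_\Omega\int_{\R^3}|K(x,y)|\frac{v(x)}{v(y)}\,
|V(x)|f(x)\,|V(y)|f(y)\,dy\,dx .
\end{equation*}
We split the integral into three parts.

The near pairs in $\Omega\times\Omega$ form a symmetric set. After
symmetrizing, \eqref{eq:near} and Schur's test bound their contribution by
$(1+\eps)^2\kappa\|f\|_\Omega^2$. The other pairs in $\Omega\times\Omega$
have $|x-y|\ge\eta(|x||y|)^{1/2}$. By~\eqref{eq:far} and the Cauchy--Schwarz
inequality, they contribute at most
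\begin{equation*}
C\eta^{-1}\Big(\int_\Omega\frac{|V(x)|}{|x|}\,dx\Big)\|f\|_\Omega^2 .
\end{equation*}
The integral here tends to zero as $r\to\infty$, for any $V\in\Kato$. The
pairs with $y\notin\Omega$ contribute $O(\|f\|_\Omega\|f\|_{\Omega^c})$,
by~\eqref{eq:far} and Schur's test.

For large $r$, independent of $\lambda$ and $L$, the first two parts can be
absorbed. Then $\|f\|_\Omega\les\|f\|_{\Omega^c}\le r^m\|\psi\|_{L^2(|V|)}$,
and we let $L\to\infty$.
\end{proof}

By the Cauchy--Schwarz inequality, all moments of $F$ are finite:
\begin{equation} \label{eq:moments}
\int\la y\ra^m|F(y)|\,dy\les_m\|\psi\|_{L^2(|V|)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:absence}]
Take $c_0=\min(4\pi,1/C_*)$, and choose the decomposition of $V$ so that
$\|V_1\|_\Kato<c_0$. Suppose $\psi\ne0$ is a state at positive energy. Let
$r_*\in(0,\infty]$ be the supremum of $|x|$ on the support of $F$. There is
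$r\in(0,r_*)$ such that $\Omega=\{r<|x|<r_*\}$ satisfies
\begin{equation*}
\theta:=C_*\|V\chi_\Omega\|_\Kato<1 .
\end{equation*}
Indeed, if $r_*=\infty$ we can avoid the support of $V_0$. If $r_*<\infty$, the
bounded function $V_0$ has small Kato norm on a thin shell.

Theorem~\ref{thm:kernel} and~\eqref{eq:represent} give
$|x|^m|\psi(x)|\le C_*\int|y|^m|F(y)||x-y|^{-1}\,dy$. Multiply by $|V(x)|$ and
integrate over $\Omega$ to obtain
\begin{equation*}
\int_\Omega|x|^m|F|\le\theta\Big(\int_\Omega|y|^m|F|+r^m\|F\|_1\Big).
\end{equation*}
The integrals are finite by~\eqref{eq:moments}, so $\int_\Omega(|x|/r)^m|F|$
is bounded in $m$. This forces $F=0$ on $\Omega$, contrary to the definition
of $r_*$.
\end{proof}

The next lemma controls high energies here and is used again in
Section~\ref{sec:goal}. The case $W=V_0$ is essentially contained
in~\cite{BeGo23}.

\begin{lemma} \label{lem:smooth}
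The kernel of $R(\lambda)V_0R(\lambda)$ has the form
$\int e^{i\lambda\rho}k(\rho;x,y)\,d\rho$, and for every $W\in\Kato$
\begin{equation*}
\lim_{\delta\to0}\,\sup_y\iint|W(x)|\,|k(\rho;x,y)-k(\rho-\delta;x,y)|\,d\rho\,dx=0 .
\end{equation*}
In particular, $\|WR(\lambda)V_0R(\lambda)\|_{1\to1}\to0$ as
$\lambda\to\infty$.
\end{lemma}

\begin{proof}
Let $\ell=|x-y|$ and $e=(x-y)/\ell$. Parametrize the ellipsoid
$|x-z|+|z-y|=\rho$ by
\begin{equation*}
z(\rho,\omega)=\tfrac12(x+y)+\tfrac12\rho(\omega\cdot e)e
+\tfrac12\sqrt{\rho^2-\ell^2}\,\big(\omega-(\omega\cdot e)e\big),\qquad\omega\in S^2 .
\end{equation*}
In these coordinates $dz/(|x-z||z-y|)=\frac12\,d\rho\,d\omega$, so
\begin{equation*}
k(\rho;x,y)=\frac{\chi_{\rho>\ell}}{32\pi^2}\int_{S^2}V_0(z(\rho,\omega))\,d\omega .
\end{equation*}
Each curve $\rho\mapsto z(\rho,\omega)$ moves monotonically in two orthogonal
directions, so its length inside the support of $V_0$ is bounded. Hence the
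variation of $k$ in $\rho$ is bounded uniformly in $x$ and $y$. Also
$\int|k|\,d\rho\les\la x\ra^{-1}$. The double integral in the lemma is thus
$\les\int|W(x)|\min(|\delta|,\la x\ra^{-1})\,dx$, which tends to zero. For the
last assertion take $\delta=\pi/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Use~\eqref{eq:far} with $m=3$ and $L\to\infty$ in~\eqref{eq:represent}. The
function $|x-y|^{-1}$ has norm $O(r^{1/2})$ in $L^2(|x|<2r)$, uniformly in $y$.
By~\eqref{eq:moments},
\begin{equation} \label{eq:tail}
\|\psi\|_{L^2(r<|x|<2r)}\les r^{-5/2}\|\psi\|_{L^2(|V|)},
\end{equation}
uniformly in $\lambda>0$. Summing over dyadic $r\ge1$ shows that $\psi\in L^1$.

Normalized eigenfunctions with eigenvalues in a bounded interval $(0,E]$ are
bounded in $H^1$, and hence in $L^2(|V|)$, by~\eqref{eq:form}. In view
of~\eqref{eq:tail} they form a precompact subset of $L^2$. So they span a
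finite-dimensional space.

It remains to exclude large $\lambda$. Write $R=R(\lambda)$, and let
$A=(I+V_1R)^{-1}$ act on $L^1$. A state satisfies $V\psi=AV_0\psi$, and
therefore $V_0\psi=-V_0RA\,V_0\psi$. But
\begin{equation*}
(V_0RA)^2=\big(V_0RV_0R-V_0RA\,V_1RV_0R\big)A
\end{equation*}
tends to zero in norm as $\lambda\to\infty$, by Lemma~\ref{lem:smooth}. For
large $\lambda$ this gives $V_0\psi=0$, and then $\psi=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:goal}} \label{sec:goal}

We start with~\eqref{eq:bilinear}. Suppose $E_j=0$, and let $F=V\psi_j$, so
that $\Delta\psi_j=F$. Condition (b) gives
$\int\la y\ra^2|F|\les\int|V|\la y\ra^{-1}<\infty$. Test the equation against
an affine function multiplied by a smooth cutoff at scale $r$. The left side
is $O(r^{-1})$, so the moments of $F$ of orders zero and one vanish. By
Taylor's formula,
\begin{equation*}
F=\sum_{k,l}\partial_k\partial_lF_{kl},\qquad
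F_{kl}(x)=\int_0^1(1-t)t^{-5}x_kx_lF(x/t)\,dt\in L^1 .
\end{equation*}
Consequently every $a\in X$ can be written as
$a_0+\sum\partial_k\partial_l\Delta^{-1}a_{kl}$, where $a_0$ and the $a_{kl}$
have $L^1$ norms $\les\|a\|_X$.

Now $\la S(\rho)a,b\ra$ is the value at the origin of $S(\rho)(a*b(-\,\cdot))$.
The convolution is a finite sum of terms $P(\partial)\Delta^{-k}\nu$, where
$k\in\{0,1,2\}$, $P$ is a monomial of degree $2k$, and
$\|\nu\|_1\les\|a\|_X\|b\|_X$. By Fatou's lemma we may first mollify $a$ and
$b$, which makes $\nu$ smooth and bounded. Then
$S(\rho)P(\partial)\Delta^{-k}\nu=\nu*P(\partial)n_k$, where $n_k$ is $S(\rho)$
applied to the fundamental solution of $\Delta^k$. Computing spherical means
gives
\begin{equation*}
n_0=\frac{d\sigma_\rho}{4\pi\rho},\quad
n_1=-\frac1{4\pi}\min\Big(1,\frac\rho{|z|}\Big),\quad
n_2=-\frac1{8\pi}\Big(\rho^2+\frac{|z|^2}3-\frac{(|z|-\rho)_+^3}{3|z|}\Big),
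\end{equation*}
where $d\sigma_\rho$ is surface measure on $|z|=\rho$. In all three cases
$P(\partial)n_k$ is a measure satisfying
\begin{equation*}
|P(\partial)n_k|\les\rho|z|^{-3}\chi_{|z|>\rho}\,dz+\rho^{-1}d\sigma_\rho .
\end{equation*}
The integral of the right side against $\rho\,d\rho$ is $\frac43\,dz$. This
proves~\eqref{eq:bilinear}.

Letting $b$ approximate a point mass, we find that
$\int\rho|S(\rho)a(x)|\,d\rho\les\|a\|_X$ for almost every $x$. If
$|\psi_j|\les\la x\ra^{-3}$, use this for $\rho>\la x\ra/2$ and the pointwise
decay for smaller $\rho$. The result is
$\int|S(\rho)\psi_j(x)|\,d\rho\les\la x\ra^{-1}$. Hence, for every $W\in\Kato$,
\begin{equation} \label{eq:TW}
\int\|WS(\rho)a\|_1\,d\rho\les\|W\|_\Kato\|a\|_X .
\end{equation}
For $a\in L^1$ the left side is at most $\frac1{4\pi}\|W\|_\Kato\|a\|_1$.

We now recall the Wiener theorem of~\cite[Theorem~3]{BeGo12}, with $\rho$
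reflected. Let $\W_X$ be the convolution algebra of bounded linear maps
$T:X\to L^1(\R;X)$. Adjoin a unit $\one$, and put
$\hat T(\lambda)=\int e^{i\lambda\rho}T(\rho)\,d\rho$. Let $\J$ be the set of
$T\in\W_X$ with $\|T-T(\cdot-\delta)\|_{\W_X}\to0$ as $\delta\to0$. The theorem
states that $\one+T$ has an inverse in $\one+\W_X$ under the following three
conditions.
\begin{enumerate}
\item[(i)] Some power of $T$ belongs to $\J$.
\item[(ii)] $\|T\chi_{|\rho|\ge r}\|_{\W_X}\to0$ as $r\to\infty$.
\item[(iii)] $I+\hat T(\lambda)$ is invertible on $X$ for every real $\lambda$.
\end{enumerate}

Define
\begin{equation*}
T_0(\rho)=V_0S(\rho),\quad T_1(\rho)=V_1S(\rho),\quad
T_2(\rho)a=-\sum_j(E_j+1)\la S(\rho)a,\psi_j\ra\psi_j .
\end{equation*}
The first two belong to $\W_X$ by~\eqref{eq:TW}. The third does because
$\psi_j\in\Kato\cap L^{6/5}$. Since $T_1$ takes values in $L^1$, where its norm
is at most $\kappa$, the series $A=\sum_n(-T_1)^n$ converges to
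$(\one+T_1)^{-1}$. With $T=(T_0+T_2)A$ we have
\begin{equation} \label{eq:factor}
I+UR(\lambda)=(I+\hat T(\lambda))(I+V_1R(\lambda)).
\end{equation}
We verify the three conditions for this $T$.

(i) Translation commutes with convolution, so $\J$ is a closed two-sided
ideal. Membership need only be tested on $L^1$, which has finite codimension
in $X$. Lemma~\ref{lem:smooth} shows that $T_0T_0$ and $T_1T_0$ lie in $\J$.
For $b\in C_c^\infty$, Huygens' principle gives
$\sup_x\int|\partial_\rho S(\rho)b(x)|\,d\rho<\infty$. Each $\psi_j$ is a limit
of such functions in $\Kato$, so $T_2\in\J$. Modulo $\J$ we therefore have
\begin{equation*}
T^2\equiv T_0AT_0A=(T_0T_0-T_0A\,T_1T_0)A\equiv0 .
\end{equation*}

(ii) By the Leibniz rule,
\begin{equation*}
\partial_\lambda\la R(V_1R)^na,b\ra
=\sum_{k=0}^n\big\la(\partial_\lambda R)(V_1R)^ka,\,(V_1R)^{n-k}b\big\ra .
\end{equation*}
Take inverse Fourier transforms, apply~\eqref{eq:bilinear} to each term, and
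sum in $n$. The geometric decay of $T_1^n$ gives
\begin{equation*}
\int\rho\,|\la(S*A)(\rho)a,b\ra|\,d\rho\les\|a\|_X\|b\|_X .
\end{equation*}
The choice $b=\psi_j$ shows that $\rho\,T_2A\in\W_X$. Letting $b$ approximate a
point mass at $x$ and integrating against $|V_0(x)|$ shows that
$\rho\,T_0A\in\W_X$. So $\rho T\in\W_X$, which implies (ii).

(iii) The operator $V_0R(\lambda)$ is compact on $L^1$~\cite{BeGo12}, so
$\hat T(\lambda)$ is compact on $X$. By~\eqref{eq:factor} it is enough to show
that $I+UR(\lambda)$ is injective. Let $\vp\in X$ lie in its kernel, and put
$u=R(\lambda)\vp$ and $c_j=\la u,\psi_j\ra$. Then
\begin{equation} \label{eq:kernel}
\vp=-Vu+\sum_j(E_j+1)c_j\psi_j .
\end{equation}
The eigenvalue equation gives
$R(\lambda)V\psi_j=(E_j-\lambda^2)R(\lambda)\psi_j-\psi_j$ for $\im\lambda>0$.
This persists for real $\lambda$ by dominated convergence, as $\psi_j$ and
$V\psi_j$ belong to $\Kato$. Pairing it with $\vp$, and
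pairing~\eqref{eq:kernel} with $\psi_j$, we get
\begin{equation*}
(E_j-\lambda^2)c_j=\la Vu,\psi_j\ra+\la\vp,\psi_j\ra=(E_j+1)c_j .
\end{equation*}
All integrals converge absolutely, because $V\psi_j\in L^1\cap\Kato$ and
$\psi_j\in L^{6/5}\cap L^\infty$. Thus every $c_j$ vanishes, and
$\vp=-Vu\in L^1$. It follows that $u$, or $\bar u$ if $\lambda<0$, is a state.
The states are spanned by the $\psi_j$, and $u$ is orthogonal to these. Hence
$u=0$ and $\vp=0$.

The Wiener theorem and~\eqref{eq:factor} now give~\eqref{eq:inverse}, with
$\one+M=A(\one+T)^{-1}$. In particular $(I+\hat T(\lambda))^{-1}$ is bounded on
the real axis. Since $T$ is supported in $\rho\ge0$ and $\rho T\in\W_X$, the
function $\hat T$ is Lipschitz in norm on the closed upper half-plane. So
$I+\hat T$ has a bounded and continuous inverse in a strip. The remaining
factor $\hat A(\lambda)$ is bounded and strongly continuous there. This proves
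Theorem~\ref{thm:goal}. \qed

\section{The Converse and the Counterexample} \label{sec:converse}

Write $P_c=I-P_{pp}(H)$. Both arguments use the following consequence
of~\eqref{eq:dispersive}. If $\phi$ is a Schwartz function on $[0,\infty)$, then
\begin{equation} \label{eq:multiplier}
\|\phi(L^2H)P_c\|_{1\to\infty}\les L^{-3}\qquad(L>0),
\end{equation}
uniformly for $\phi$ in bounded sets. To see this, extend $\phi$ to a Schwartz
function on $\R$ with integral zero. Then
$\int|\hat\phi(t)||t|^{-3/2}\,dt<\infty$, and we integrate~\eqref{eq:dispersive}
against $\hat\phi$.

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)}]
We use finite speed of propagation in the manner of~\cite{ChGrTa82}: the
operator $\cos(t\sqrt H)$ enlarges supports by at most $|t|$. This is classical
for bounded potentials. It carries over to $V$ because, by~\eqref{eq:form},
the operators $-\Delta+V\chi_{|V|\le n}$ are uniformly bounded below and
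converge to $H$ in the strong resolvent sense.

Let $\Phi(\lambda)=\int b(t)\cos(t\lambda)\,dt$, where $b\in C_c^\infty(-1,1)$
is even and $\int b=1$. For $L\ge1$ put
\begin{equation*}
\Phi_L(\lambda)=\Phi(L\lambda)\prod_E(1-\lambda^2/E),
\end{equation*}
the product being over the finitely many nonzero eigenvalues of $H$. Then
$\Phi_L(\lambda)=\int b_L(t)\cos(t\lambda)\,dt$ with $b_L\in C_c^\infty(-L,L)$
and $\int b_L=1$. If $P_0$ is the projection onto $\ker H$,
\eqref{eq:multiplier} gives
\begin{equation} \label{eq:P0}
\|\Phi_L(\sqrt H)-P_0\|_{1\to\infty}=\|\Phi_L(\sqrt H)P_c\|_{1\to\infty}\les L^{-3}.
\end{equation}
For $f\in C_c^\infty$, the function $\Phi_L(\sqrt H)f$ vanishes at distance
greater than $L$ from the support of $f$. Therefore $|P_0f(x)|\les|x|^{-3}$ for
large $x$. The functions $P_0f$ exhaust the finite-dimensional space $\ker H$,
so all zero-energy eigenfunctions have the required decay.

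Now let $\psi$ be any state at zero energy. Let $\chi_L$ be a smooth cutoff
that equals one for $|x|\le3L$ and zero for $|x|\ge4L$. Since $V\psi\in L^1$,
we have $\|\chi_L\psi\|_1\les L^2$. Moreover $\psi\in H^1_{\rm loc}$, so
$\chi_L\psi$ is in the domain of $H$, and $H(\chi_L\psi)$ is supported in
$|x|\ge3L$. The identity
\begin{equation*}
\cos(t\sqrt H)=I-\int_0^t(t-s)\cos(s\sqrt H)H\,ds
\end{equation*}
shows that $\Phi_L(\sqrt H)\chi_L\psi=\psi$ on the ball $|x|\le L$.
By~\eqref{eq:P0}, $\psi=P_0(\chi_L\psi)+O(L^{-1})$ on that ball. Thus $\psi$ is
a locally uniform limit of elements of the finite-dimensional space $\ker H$,
and it belongs to that space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix a nonzero $\beta\in C_c^\infty(0,1)$ with $\beta\ge0$. For $j\ge1$ let
$q_j=j/(j+1)$ and $x_j=D^je_1$, where $D$ is large. Put
\begin{equation*}
W_j(x)=c_j\beta(|x-x_j|-j),\qquad V=-\sum_jW_j,
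\end{equation*}
with $c_j$ determined by $R(0)W_j(x_j)=q_j$. Then $c_j$ is comparable to $1/j$,
so $V$ is smooth and tends to zero, $\|W_j\|_1\les j$ and $\|W_j\|_2\les1$. By
Newton's theorem,
\begin{equation*}
R(0)W_j\le q_j,\qquad R(0)W_j(x)\les\frac j{|x-x_j|},\qquad
R(0)W_j\ge q_j^2\ \text{ on }\operatorname{supp}W_j .
\end{equation*}
Let $B_j$ be the ball of radius $D^j/4$ about $x_j$. On $B_j$ the other
potentials $R(0)W_i$ add up to $O(j^2D^{-j})$, which is less than $1-q_j$ when
$D$ is large. Outside all the balls the total is $O(D^{-1})$. So $R(0)|V|<1$
everywhere, with supremum one. This means that $\|V\|_\Kato=4\pi$, and $H\ge0$
by~\eqref{eq:form}.

Any eigenfunction or resonance satisfies $|\psi|\le R(0)|V\psi|$. Assume only
that $\psi\in L^\infty$ or $\la x\ra^{-3/4}\psi\in L^2$, so as to include the
weighted-$L^2$ resonances of~\cite{BeGo12}. Then $a_j=\int W_j|\psi|\les D^{3j/4}$,
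and
\begin{equation*}
a_j\le q_ja_j+Cj\sum_{i\ne j}\frac{a_i}{\max(D^i,D^j)}.
\end{equation*}
It follows that $a_j\les j^2D^{-j/4}$, so $V\psi\in L^1$. Now
$\int|V\psi|\le\int(R(0)|V|)\,|V\psi|$ forces $V\psi=0$, and hence $\psi=0$. In
particular $P_c=I$.

Suppose that~\eqref{eq:dispersive} held. Then~\eqref{eq:multiplier} would give
$\|e^{-tH}\|_{1\to\infty}\les t^{-3/2}$. For $k>0$ and real $f\in C_c^\infty$,
\begin{equation} \label{eq:contradiction}
k\|(H+k^2)^{-1}f\|_2^2=k\int_0^\infty te^{-k^2t}\la e^{-tH}f,f\ra\,dt\les\|f\|_1^2 .
\end{equation}
Take $f\ge0$ with $\int f=1$, supported where $W_j>0$. Since $V\le-W_j$, the
Trotter formula gives the pointwise inequality
\begin{equation*}
(H+k^2)^{-1}f\ge(-\Delta-W_j+k^2)^{-1}f=R(ik)\vp_k\ge0,\qquad
\vp_k=\sum_{n\ge0}(W_jR(ik))^nf .
\end{equation*}
As $k\downarrow0$, monotone convergence yields
\begin{equation*}
8\pi k\|R(ik)\vp_k\|_2^2=\iint e^{-k|x-y|}\vp_k(x)\vp_k(y)\,dx\,dy
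\ \longrightarrow\ \Big(\int\vp_0\Big)^2 .
\end{equation*}
The lower bound for $R(0)W_j$ shows that $\int\vp_0\ge(1-q_j^2)^{-1}$. This is
unbounded in $j$, which contradicts~\eqref{eq:contradiction}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag75}
S.~Agmon.
\newblock Spectral properties of Schr\"odinger operators and scattering theory.
\newblock {\em Ann.\ Scuola Norm.\ Sup.\ Pisa (4)}, 2:151--218, 1975.

\bibitem{Be16}
M.~Beceanu.
\newblock Dispersive estimates in $\R^3$ with threshold eigenstates and
resonances.
\newblock {\em Anal.\ PDE}, 9:813--858, 2016.

\bibitem{BeGo12}
M.~Beceanu and M.~Goldberg.
\newblock Schr\"odinger dispersive estimates for a scaling-critical class of
potentials.
\newblock {\em Comm.\ Math.\ Phys.}, 314:471--481, 2012.
\newblock Theorem numbers refer to arXiv:1009.5285.

\bibitem{BeGo23}
M.~Beceanu and M.~Goldberg.
\newblock Spectral multipliers II: elliptic and parabolic operators and
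Bochner--Riesz means.
\newblock arXiv:2308.09606, 2023.

\bibitem{ChGrTa82}
J.~Cheeger, M.~Gromov, and M.~Taylor.
\newblock Finite propagation speed, kernel estimates for functions of the
Laplace operator, and the geometry of complete Riemannian manifolds.
\newblock {\em J.\ Differential Geom.}, 17:15--53, 1982.

\bibitem{ChMiYa26}
H.~Cheng, C.~Miao, and X.~Yao.
\newblock Endpoint mapping properties of wave operators for Schr\"odinger
operators in dimensions $n\ge3$.
\newblock arXiv:2610.00869, 2026.

\bibitem{ErSc04}
M.~B. Erdo\u{g}an and W.~Schlag.
\newblock Dispersive estimates for Schr\"odinger operators in the presence of
a resonance and/or an eigenvalue at zero energy in dimension three: I.
\newblock {\em Dyn.\ Partial Differ.\ Equ.}, 1:359--379, 2004.

\bibitem{Fa66}
L.~D. Faddeev.
\newblock Increasing solutions of the Schr\"odinger equation.
\newblock {\em Soviet Phys.\ Dokl.}, 10:1033--1035, 1966.

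\bibitem{Go06}
M.~Goldberg.
\newblock Dispersive bounds for the three-dimensional Schr\"odinger equation
with almost critical potentials.
\newblock {\em Geom.\ Funct.\ Anal.}, 16:517--536, 2006.

\bibitem{Go10}
M.~Goldberg.
\newblock A dispersive bound for three-dimensional Schr\"odinger operators
with zero energy eigenvalues.
\newblock {\em Comm.\ Partial Differential Equations}, 35:1610--1634, 2010.

\bibitem{Go12}
M.~Goldberg.
\newblock Dispersive estimates for Schr\"odinger operators with measure-valued
potentials in $\R^3$.
\newblock {\em Indiana Univ.\ Math.\ J.}, 61:2123--2141, 2012.

\bibitem{GoGr15}
M.~Goldberg and W.~R. Green.
\newblock Dispersive estimates for higher dimensional Schr\"odinger operators
with threshold eigenvalues I: the odd dimensional case.
\newblock {\em J.\ Funct.\ Anal.}, 269:633--682, 2015.

\bibitem{GoSc04}
M.~Goldberg and W.~Schlag.
\newblock Dispersive estimates for Schr\"odinger operators in dimensions one
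and three.
\newblock {\em Comm.\ Math.\ Phys.}, 251:157--178, 2004.

\bibitem{IoJe03}
A.~D. Ionescu and D.~Jerison.
\newblock On the absence of positive eigenvalues of Schr\"odinger operators
with rough potentials.
\newblock {\em Geom.\ Funct.\ Anal.}, 13:1029--1081, 2003.

\bibitem{JoSoSo91}
J.-L. Journ\'e, A.~Soffer, and C.~Sogge.
\newblock Decay estimates for Schr\"odinger operators.
\newblock {\em Comm.\ Pure Appl.\ Math.}, 44:573--604, 1991.

\bibitem{KoTa06}
H.~Koch and D.~Tataru.
\newblock Carleman estimates and absence of embedded eigenvalues.
\newblock {\em Comm.\ Math.\ Phys.}, 267:419--449, 2006.

\bibitem{Ol74}
F.~W.~J. Olver.
\newblock {\em Asymptotics and Special Functions}.
\newblock Academic Press, 1974.

\bibitem{RoSc04}
I.~Rodnianski and W.~Schlag.
\newblock Time decay for solutions of Schr\"odinger equations with rough and
time-dependent potentials.
\newblock {\em Invent.\ Math.}, 155:451--513, 2004.

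\bibitem{Sa84}
E.~T. Sawyer.
\newblock Unique continuation for Schr\"odinger operators in dimension three
or less.
\newblock {\em Ann.\ Inst.\ Fourier}, 34(3):189--200, 1984.

\bibitem{Wa44}
G.~N. Watson.
\newblock {\em A Treatise on the Theory of Bessel Functions}.
\newblock Cambridge University Press, second edition, 1944.

\bibitem{Ya95}
K.~Yajima.
\newblock The $W^{k,p}$-continuity of wave operators for Schr\"odinger
operators.
\newblock {\em J.\ Math.\ Soc.\ Japan}, 47:551--581, 1995.

\bibitem{Ya05}
K.~Yajima.
\newblock Dispersive estimates for Schr\"odinger equations with threshold
resonance and eigenvalue.
\newblock {\em Comm.\ Math.\ Phys.}, 259:475--509, 2005.

\end{thebibliography}

\end{document}
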